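\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{que}{Question}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IT}{{\mathbb T}}
\newcommand{\IZ}{{\mathbb Z}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spann}{span}
\title[Free spaces and uniform homeomorphisms]{Free Banach spaces, uniform homeomorphisms and the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We construct a closed subset of the Hilbert space whose free space fails the
approximation property for every uniformly equivalent metric. Compact examples,
stable under all homeomorphisms with a prescribed modulus of continuity, exist in
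every infinite-dimensional Banach space. We also obtain a separable Banach space which
is not uniformly homeomorphic to any space with the approximation property.
\end{abstract}
\maketitle

\section{Introduction.}
Given a metric space $(N,\rho)$ with a base point $0$, let $\Lip_0(N)$ be the space of
real Lipschitz functions $f$ on $N$ with $f(0)=0$, normed by the Lipschitz constant
$\|f\|_L$. The evaluations $\delta(x)$, $x\in N$, generate a closed subspace
$\fF(N)=\fF(N,\rho)$ of $\Lip_0(N)^*$, the free space over $N$ (see \cite{gk}).
A Banach space has the approximation property (AP) when, on each of its compact subsets,
the identity is a uniform limit of finite rank operators. It has the bounded
approximation property (BAP) when one bound for the norms of these operators serves for
all compact sets, and the metric approximation property (MAP) when this bound can be $1$.

Godefroy and Ozawa proved that $\fF(K)$ fails AP for some compact metric space $K$
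(\cite{go}, Corollary~5). Their $K$ is a convex set which generates a Banach space $X$
without AP, and $X$ is complemented in $\fF(K)$. H\'ajek, Lancien and Perneck\'a
\cite{hlp} replaced $K$ by a Cantor set. Both proofs differentiate Lipschitz functions on
$X$, so they depend on the bi-Lipschitz class of the metric, and they give no example
inside a Hilbert space. Changing the metric may indeed restore approximation:
by \cite{ta}, the generic compatible metric on the Cantor set has a free space with MAP.
We also recall that $\fF(N)$ has AP if $N$ is uniformly discrete \cite{ka1},
doubling \cite{lp}, or complete and scattered \cite{da,anpp}, and that $\fF(X)$ has AP
exactly when the Banach space $X$ does \cite{ju}.

We show here that the failure of AP can be forced by the {\sl uniform} structure alone.
There is a closed bounded subset $M$ of $\ell_2$ such that $\fF(N)$ fails AP for every
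metric space $N$ uniformly homeomorphic to $M$ (Theorem~\ref{thm:main}). No compact space
has this property (Proposition~\ref{prop:opt}), but compact examples exist as soon as a
modulus of continuity for the homeomorphisms is prescribed, however weak it may be, and they
can be found in any infinite-dimensional Banach space (Theorem~\ref{thm:compact}).
For instance, every such space contains a Cantor set all of whose bi-H\"older images have
free spaces without AP. Finally, there is a separable Banach space $X$ such that every
Banach space uniformly homeomorphic to $X$ fails AP (Theorem~\ref{thm:banach}).

The closest earlier work is the recent negative solution by OpenAI \cite{oa} of Kalton's
problem (\cite{go}, Question~1). It provides a uniformly discrete space whose free space
fails BAP, and is not even approximable in the sense of \cite{ka2}; that free space does
have AP. We borrow from \cite{oa} the idea of graphs with finitely many slowly varying
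labels, and the averaging of test functions over edges, few of which are exceptional.
What we add is a way of chaining such obstructions through infinitely many scales of one
compact set, so that an estimate passes from each level to the next as in Enflo's
argument \cite{en}. We also replace the random graphs of \cite{oa} by explicit ones, whose
metrics embed uniformly into a Hilbert space.

These graphs are built in Section~\ref{sec2}. Section~\ref{sec3} assembles them into the
space $M$ and contains the main estimate. Section~\ref{sec4} derives the theorems,
and ends with some questions.

\section{Labelled graphs and exceptional edges}\label{sec2}

We call $e\colon Z\times Z\to[0,1]$ a \emph{partition pseudometric} if every finite subset
of $Z$ carries a random partition which separates any two of its points $x,y$ with
probability $e(x,y)$. Then $1-e$ is a positive definite kernel, so $\sqrt e$ is induced by a map
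from $Z$ into a Hilbert space. This class is stable under pull-backs, convex combinations
and multiplication by numbers in $[0,1]$. It is stable under disjoint unions, where
different pieces are put at distance $1$. Taking common refinements of independent
partitions, we see that it is also stable under
\[
e\oplus e'=1-(1-e)(1-e').
\]
Note that $\max(e,e')\le e\oplus e'\le e+e'$.

Let $\Gamma$ be a finitely generated free group, let $S$ consist of a basis and its inverses,
and let $|\gamma|$ be the word length. A $\Gamma$-set is \emph{$D$-free} if no $\gamma$ with
$0<|\gamma|\le D$ fixes a point. Our first lemma is the $\IZ/2$-homology cover
construction of Arzhantseva, Guentner and \v{S}pakula.

\begin{lem}[cf.\ \cite{ags}]\label{lem:walls}
Let $D\ge2$ and let $H$ be a finite $D$-free $\Gamma$-set. There are a finite set
$\mathcal B\ne\emptyset$, an action of $\Gamma$ on $\widetilde H=H\times\mathcal B$ which lifts
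the action on $H$, and a partition metric $e$ on $\widetilde H$ with the following properties.
For $s\in S$ we have $e(p,sp)\le1/D$. If $e(p,q)\le1/2$, then $q=\gamma p$ for some
$\gamma$ with $|\gamma|\le2De(p,q)$.
\end{lem}
\begin{proof}
The edges $\{x,sx\}$ make $H$ a simple graph without cycles of length at most $D$.
Let $\mathcal B$ be the family of all sets of edges, and put
$s(x,A)=(sx,A\triangle\{\{x,sx\}\})$. For $p=(x,A)$ and $q=(y,B)$ in the same orbit let
\[
e(p,q)=1-(1-1/D)^{|A\triangle B|},
\]
and let $e=1$ between different orbits. This is a partition pseudometric, and $e(p,sp)=1/D$.

Suppose that $e(p,q)\le1/2$. Then
$|A\triangle B|\le-D\log(1-e(p,q))\le2De(p,q)\le D$, so $A\triangle B$ is a forest.
It is the set of edges used an odd number of times by some walk from $x$ to $y$.
Its vertices of odd degree are thus $x$ and $y$ if $x\ne y$, and there are none otherwise.
Hence it is a path from $x$ to $y$, possibly empty, and this path spells the required $\gamma$.
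In particular $e$ is a metric.
\end{proof}

From now on $\kappa=1/100$. Property (c) below is modelled on the exceptional directions of
\cite{oa}. We obtain it from the action of $SL_2(\IZ)$ on the torus, which also underlies
the expanders of Margulis \cite{ma} and Gabber--Galil \cite{gg}.

\begin{lem}\label{lem:graphs}
For every integer $n\ge100$ there are a free group $(\Gamma,S)$, a finite set $\Lambda$,
a disjoint union $V=V_0\cup V_1\cup\cdots$ of nonempty finite $\Gamma$-sets, partition metrics
$\partial$ on $\Lambda$ and on $V$, and a $1$-Lipschitz map $\lambda\colon V\to\Lambda$,
such that the following hold.
\begin{itemize}
\item[(a)] Different pieces $V_t$ are at distance $1$, $\lambda(V_0)=\Lambda$, and
$\partial(p,sp)\le1/n$ for all $p\in V$ and $s\in S$.
\item[(b)] For every $t$ and every $a\in\Lambda$, the proportion of points $p\in V_t$ with
$\partial(\lambda p,a)<4\kappa$ is at most $1/n$.
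\item[(c)] Call $(p,q)$ \emph{deceptive} if $p$ and $q$ lie in different pieces and
$\partial(\lambda p,\lambda q)<4\kappa$. To each deceptive pair is attached a set
$E(p,q)\subset S$ with at most $|S|/n$ elements. If $s\in S$, the pairs $(p,q)$ and $(sp,q')$
are deceptive and $\partial(q,q')<\kappa$, then $s\in E(p,q)$ or $s^{-1}\in E(sp,q')$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\mathcal A\subset SL_2(\IZ)$ consist of the twenty maps
\[
w\mapsto w\pm200(w_2-rw_1)(1,r),\qquad r=1,\dots,10.
\]
Inversion changes the sign $\pm$. For a Euclidean unit vector $w$, at most one $r$ satisfies
$|w_2-rw_1|<1/50$, since two of them would force $|w_1|<2/50$ and $|w_2|<21/50$.
So every nonzero vector is made strictly longer by at least $9/10$ of the maps in $\mathcal A$.
Let $\IT=\IR^2/\IZ^2$ and write $|w|$ for the distance from $w\in\IT$ to $0$. Fix $\eta>0$ with
$\eta\|A\|<1/2$ for all $A\in\mathcal A$. Whenever $0<|w|\le\eta$, we then have $|Aw|>|w|$ for at
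least $9/10$ of the maps $A$. Let $\mathcal C$ be a finite partition of $\IT$ into squares of
diameter at most $\eta$.

Put $D=4n$ and $S=(\{1,\dots,D\}\times\mathcal A)^D$. An element $s=(b_i,A_i)_{i\le D}$ acts on
the group $\IT^{D\times D}$ of arrays by applying $A_i$ to the entry $(i,b_i)$ in each row $i$.
Inverting all the $A_i$ is an involution of $S$ without fixed points. Thus $S$ is the
symmetric generating set of a free group $\Gamma$, which acts on $\IT^{D\times D}$ by automorphisms.
Choose primes $r_0<r_1<\cdots$ such that every square of $\mathcal C$ contains a point of order $r_0$.
The set $T_t$ of arrays all of whose entries have order $r_t$ is finite and invariant.

Since $\Gamma$ is residually finite, it has a finite quotient $H$ which is $D$-free and satisfies
$|H|\ge n\,|\{\gamma~;~|\gamma|\le D\}|$. Let $G=\widetilde H$, with the metric $e_G$ of
Lemma~\ref{lem:walls}. The sets $G$ and $G\times T_t$ are $D$-free. We define
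\[
\Lambda=G\times\mathcal C^{D\times D},\qquad V_t=\widetilde{G\times T_t}.
\]
The metric on $\Lambda$ is the $\oplus$-sum of $e_G$ and the normalized Hamming metric.
If $p$ lies above $(g,u)$, then $\lambda p$ consists of $g$ and of the squares containing the entries
of $u$. The metric on $V_t$ is the $\oplus$-sum of the metric of Lemma~\ref{lem:walls} and
$\partial(\lambda p,\lambda q)$, and different pieces are put at distance $1$.
Then $\partial(p,sp)\le3/D$, and (a) holds. Property (b) follows from Lemma~\ref{lem:walls} and the size of $H$,
because the $G$-coordinate of a uniform point of $V_t$ is uniform in $G$.

Let $(p,q)$ be deceptive, with $p$ above $(g,u)$ and $q$ above $(h,v)$. By Lemma~\ref{lem:walls} and
$D$-freeness, there is a unique $\gamma$ with $|\gamma|\le8\kappa D$ and $g=\gamma h$. Put $w=u-\gamma v$.
No entry of $w$ vanishes, since the entries of $u$ and $\gamma v$ have different orders.
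The arrays $v$ and $\gamma v$ differ in at most $8\kappa D^2$ places, and the entries of $u$ and $v$ lie in
different squares in at most $4\kappa D^2$ places. So at least $0.88D^2$ entries satisfy
$0<|w_{ib}|\le\eta$. Set
\[
\Phi(w,s)=\sum_{i,b}\sgn\big(|(sw)_{ib}|-|w_{ib}|\big),\qquad
E(p,q)=\{s~;~\Phi(w,s)\le0\}.
\]
When $s$ is uniform in $S$, the $D$ rows make independent contributions in $[-1,1]$ to $\Phi$,
and on average at least $0.9\cdot0.88D>3D/4$ of them contribute $+1$. Hence $\Phi$ has mean at
least $D/2$ and variance at most $D$. Chebyshev's inequality gives $|E(p,q)|\le4|S|/D=|S|/n$.

Now let $(sp,q')$ be deceptive as well, with associated $\gamma'$ and $w'$, and let
$\partial(q,q')<\kappa$. Then $q'=\gamma''q$ with $|\gamma''|\le2\kappa D$, and
$\gamma'\gamma''h=sg=s\gamma h$. Since $18\kappa D+1\le D$, this forces $\gamma'\gamma''=s\gamma$.
Therefore $w'=su-\gamma'\gamma''v=sw$ and $\Phi(w',s^{-1})=-\Phi(w,s)$, which proves (c).
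\end{proof}

\section{An obstruction to uniform approximation}\label{sec3}

For each $n\ge100$ we fix $\Lambda^n$, $V^n$ and $\lambda$ as in Lemma~\ref{lem:graphs}.
We adjoin to $\Lambda^n$ and to $V^n$ a point $*$ at distance $1$ from all others, with $\lambda(*)=*$.
For $k\ge4$ let
\[
L(k,n)=(\Lambda^n\cup\{*\})^k,\qquad \partial(a,b)=\frac1k\sum_{i=1}^k\partial(a_i,b_i),
\]
and let $L$ be the disjoint union of the $L(k,n)$, placed at mutual distance $1$.
As $L$ is countably infinite, we may rename the pieces $V^n_1,V^n_2,\dots$ as $V^n_a$, $a\in L$.
We say that the points of $V^n_a$ \emph{store} $a$. The piece $V^n_0$ is kept apart.

Put $k_0=2$. A sequence of pairs of integers $\alpha=(k_j,n_j)_{j\ge1}$ is \emph{admissible} if
$k_j\ge2k_{j-1}$ and $n_j\ge100$ for all $j$. Let $\Sigma_j$ be the finite set of those $k_j$-tuples in which
exactly one entry is $*$, while the other entries are points of $V^{n_j}$ storing elements of
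$L(k_{j+1},n_{j+1})$. The \emph{label} $\ell(\xi)\in L(k_j,n_j)$ of $\xi\in\Sigma_j$ is obtained by
applying $\lambda$ to each entry. We put
\[
K_\alpha=\prod_{j\ge1}\Sigma_j,
\]
and we let $M$ be the disjoint union of the $K_\alpha$ over all admissible $\alpha$.

For $x=(x_j)_j\in K_\alpha$, write $x_j=(x_{j,i})_{i\le k_j}$ and let $c_j(x)$ be the position of the star in $x_j$. Define
\[
\sigma_{j,i}(x)=
\begin{cases}
\text{the element stored by }x_{j,i}&\text{if }i\ne c_j(x),\\
\ell(x_{j+1})&\text{if }i=c_j(x).
\end{cases}
\]
So level $j$ holds a list of $k_j$ labels. One of them is read from the next level, and the others are merely stored.
We write $x\sim_jy$ when the admissible sequences of $x$ and $y$ have the same first $j$ terms. In this case we set
\[
d_j(x,y)=\frac1{k_{j-1}}\bigoplus_{i\le k_j}\partial\big(\sigma_{j,i}(x),\sigma_{j,i}(y)\big)
+\frac1{k_j}\bigoplus_{i\le k_j}\partial(x_{j,i},y_{j,i}),
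\]
and otherwise we set $d_j(x,y)=2^{1-j}$. Finally, $d=\sum_{j\ge1}d_j$.
Since $k_j\ge2^{j+1}$, each $2^{j-1}d_j$ is a partition pseudometric. In particular $d_j\le2^{1-j}$ and $d\le2$.

\begin{lem}\label{lem:space}
The space $(M,d)$ is a complete separable metric space, each $K_\alpha$ is homeomorphic to the
Cantor set, and $(M,\sqrt d)$ is isometric to a closed bounded subset of $\ell_2$.
\end{lem}
\begin{proof}
Clearly $d$ separates points. Writing the points as sequences $(k_j,n_j,x_j)_j$, we view $M$ as a closed subset of a product of
countable discrete sets. As $d_j$ depends only on the first $j+1$ terms, convergence in the product
implies convergence for $d$. Conversely, a $d$-Cauchy sequence eventually stays in one class of
$\sim_{j+1}$. There $x_j$ takes finitely many values, so it is eventually constant by the definition of $d_j$.
Hence $d$ is complete and induces the product topology. Each $\sqrt{d_j}$ is induced by a map into a
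Hilbert space, which we may assume to vanish at a fixed point. The $\ell_2$-sum of these maps induces $\sqrt d$.
\end{proof}

A \emph{modulus} is a nondecreasing function $\omega\colon(0,\infty)\to(0,\infty)$ with limit $0$ at $0$.
A map between metric spaces is \emph{$\omega$-continuous}, with \emph{threshold} $t_0>0$, if for $0<t\le t_0$
it sends points at distance at most $t$ to points at distance at most $\omega(t)$.
When no threshold is mentioned, any one is allowed.
An \emph{$\omega$-homeomorphism} is an $\omega$-continuous bijection with $\omega$-continuous inverse.
A map into $\fF(N)$ has \emph{finite support} if its range lies in $\spann\,\delta(Z)$ for a single finite set $Z\subset N$.

The next result is the heart of the matter. Informally, a map which respects the labels of level $j$ must,
by Lemma~\ref{lem:graphs}(c), respect the labels stored there. Moving the star is a very small displacement,
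and it turns a stored label into the label of level $j+1$. So the map respects all levels, which a finite support does not allow.

\begin{prop}\label{prop:core}
For every modulus $\omega$ there is an admissible $\alpha$ with the following property.
Let $K_\alpha\subset N\subset M$, let $\rho$ be a metric on $N$ such that the identity from $(N,\rho)$
to $(N,d)$ is $\omega$-continuous, and let $t_0>0$. Then there is $\epsilon>0$ such that
\[
\sup_{x\in K_\alpha}\|g(x)-\delta(x)\|>\epsilon
\]
for every map $g\colon(K_\alpha,d)\to\fF(N,\rho)$ which has finite support and is $\omega$-continuous with threshold $t_0$.
\end{prop}
\begin{proof}
For $t>0$ pick $\omega^-(t)\in(0,t]$ with $\omega(\omega^-(t))<t$. We use the notation
\[
R_j=1+\frac1{\omega^-(\kappa/k_j)},\qquad P_j=\prod_{l=0}^{j-2}16R_l^2 .
\]
Since $P_{j+1}$ involves only $k_0,\dots,k_{j-1}$, we can choose inductively first $k_j$ and then $n_j$
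so that $\alpha$ is admissible and
\begin{equation}\label{eq:choice}
P_{j+1}\,\omega\Big(\frac4{k_j}\Big)\le2^{-j},\qquad
P_{j+1}k_jR_j^{k_j+1}\Big(\omega\Big(\frac1{n_j}\Big)+\frac{12}{n_j}\Big)\le2^{-j}.
\end{equation}
In particular $P_jk_j/n_j\le2^{-j}$.

Let $N$, $\rho$ and $t_0$ be given. Decreasing $t_0$, we may assume that it is also a threshold for the identity.
Choose $j_0\ge2$ with $4/k_{j_0-2}\le t_0$. For $j\ge j_0-2$, two subsets of $N$ whose $d$-distance is at least
$\kappa/k_j$ have $\rho$-distance at least $\omega^-(\kappa/k_j)$. So there is a function from $N$ to $[0,1]$, equal to $1$ on
the first set and to $0$ on the second, whose Lipschitz constant for $\rho$ is at most $R_j-1$.
We call it a \emph{$j$-cutoff}.

Put $\epsilon=1/(2R_{j_0-2})$. Assume that some $g$ as in the statement satisfies
$\|g(x)-\delta(x)\|\le\epsilon$ on $K_\alpha$. Let $Z$ be a finite set which supports $g$ and contains the base point $0$,
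and fix $J>j_0$ with $2^J\ge|Z|$.

For a bounded $\rho$-Lipschitz function $f$ on $N$ we write $\|f\|=\|f\|_\infty+\|f\|_L$. This norm is
submultiplicative. For $\mu\in\fF(N,\rho)$ we understand $\langle\mu,f\rangle$ as $\mu(f-f(0))$, so that
$|\langle g(x),f\rangle|\le2\|f\|$. For $U\subset N$ define the seminorm
\[
\|\mu\|_U=\sup\{\langle\mu,f\rangle~;~\|f\|\le1,~f=0\text{ outside }U\}\le\|\mu\|.
\]
For $x\in K_\alpha$, $j\ge1$ and $i\le k_j$ let
\[
U_{j,i}(x)=\{z\in N~;~z\sim_jx,~\partial(\sigma_{j,i}(z),\sigma_{j,i}(x))<\kappa\},
\]
and put $U_{j+1}(x)=U_{j,c_j(x)}(x)$.

\smallskip
\emph{Step 1: a random point.}
We define probabilities $\pi_j$ on $\Sigma_j$. For $j>J$ take any Dirac mass. For $j=J,J-1,\dots,1$,
draw independent pairs $(\xi_i,p_i)_{i\le k_j}$, where $\xi_i$ has law $\pi_{j+1}$ and, given $\xi_i$, the point $p_i$ is uniform in
$V^{n_j}_{\ell(\xi_i)}$. Then replace one entry of $(p_i)_i$, chosen uniformly and independently, by $*$.
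The law of the resulting tuple is $\pi_j$. Let $x\in K_\alpha$ have the finitely supported law $\bigotimes_j\pi_j$, and put
\[
\beta_j=\IE\,\|g(x)\|_{U_j(x)}\qquad(j_0\le j\le J).
\]

Suppose that $z\in U_j(x)$ and let $c=c_{j-1}(x)$. Then $\sigma_{j-1,c}(z)$ is at distance less than $\kappa$ from $\ell(x_j)$.
It is therefore an element $(a_i)_i$ of $L(k_j,n_j)$. Hence $z\sim_jx$, and
\begin{equation}\label{eq:half}
\partial(\lambda x_{j,i},a_i)<2\kappa\quad\text{for more than $k_j/2$ indices }i.
\end{equation}
One of these indices differs from $c_j(x)$. Conditioning on $x_{j-1}$, on $c_j(x)$ and on the pieces which contain the $x_{j,i}$,
we deduce from Lemma~\ref{lem:graphs}(b) that
\begin{equation}\label{eq:rare}
\IP\big(z\in U_j(x)\big)\le k_j/n_j\qquad\text{for each fixed }z\in N.
\end{equation}

We have $\|g(x)\|_{U_J(x)}\le2$, and this seminorm vanishes when $U_J(x)$ misses $Z$.
So $\beta_J\le2|Z|k_J/n_J$. On the other hand, there is a $(j_0-2)$-cutoff $f$ equal to $1$ at $x$ and to $0$ outside
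$U_{j_0}(x)$. By \eqref{eq:rare}, with probability at least $1/2$ we have $f(0)=0$, and then $\langle g(x),f\rangle\ge1/2$.
So $\beta_{j_0}\ge1/(4R_{j_0-2})$. These two estimates give
\begin{equation}\label{eq:ends}
P_{j_0}\beta_{j_0}\ge4,\qquad P_J\beta_J\le2.
\end{equation}
In the next three steps we fix $j$ with $j_0\le j<J$, and compare $\beta_j$ with $\beta_{j+1}$.

\smallskip
\emph{Step 2: splitting a test function.}
Fix a right inverse $\tau\colon\Lambda^{n_j}\cup\{*\}\to V_0^{n_j}\cup\{*\}$ of $\lambda$. Let $x\in K_\alpha$ and $c=c_{j-1}(x)$.
For $z\in N$ with $z\sim_jx$, write $\sigma_{j-1,c}(z)=(a_i)_{i\le k_j}$ and set
\[
q_i(z)=\begin{cases}z_{j,i}&\text{if }c_{j-1}(z)=c,\\ \tau(a_i)&\text{otherwise.}\end{cases}
\]
In both cases $\lambda q_i(z)=a_i$. The maps $q_i$ depend on $x$ only through $c$. Moreover, for $z'\in N$,
\begin{equation}\label{eq:cont}
d(z,z')<\kappa/k_j\quad\Longrightarrow\quad z'\sim_jx\ \text{ and }\ \partial(q_i(z),q_i(z'))<\kappa.
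\end{equation}
Indeed, the term $d_j$ shows that $z'\sim_jz$ and $\partial(z_{j,i},z'_{j,i})<\kappa$. The term $d_{j-1}$ shows that
$\partial(z_{j-1,c},z'_{j-1,c})<1$, so these two entries are both stars or store the same element.

For $i\ne c_j(x)$ and $m\in\{2,3,4\}$, let $W_i^m(x)$ be the set of $z\in N$ with $z\sim_jx$ such that $q_i(z)\ne*$, the points
$x_{j,i}$ and $q_i(z)$ lie in different pieces, and $\partial(\lambda x_{j,i},\lambda q_i(z))<m\kappa$.
For $i=c_j(x)$ let $W_i^m(x)=\emptyset$. We claim that
\begin{equation}\label{eq:split}
\begin{split}
\|g(x)\|_{U_j(x)}\le{}&\frac{16R_{j-1}^2}{k_j}\sum_{i\le k_j}\|g(x)\|_{U_{j,i}(x)}\\
&+4R_{j-1}R_j^{k_j}\sum_{i\le k_j}\|g(x)\|_{W_i^3(x)}.
\end{split}
\end{equation}

By the first term in $d_j$, there is a $(j-1)$-cutoff $\varphi_i$ which vanishes outside $U_{j,i}(x)$ and equals $1$ at all
$z\sim_jx$ with $\sigma_{j,i}(z)=\sigma_{j,i}(x)$. Let $\varphi$ be the average of the $\varphi_i$.
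If $\|f\|\le1$ and $f$ vanishes outside $U_j(x)$, write
\[
f=\frac1{k_j}\sum_{i\le k_j}\frac{f\varphi_i}{\max(\varphi,1/4)}+h,\qquad h=f\cdot\max(1-4\varphi,0).
\]
The $i$-th summand vanishes outside $U_{j,i}(x)$ and has norm at most $16R_{j-1}^2$, while $\|h\|\le4R_{j-1}$.

Suppose that $h(z)\ne0$. Then \eqref{eq:half} holds, and since $\varphi(z)<1/4$, fewer than $k_j/4$ indices satisfy
$\sigma_{j,i}(z)=\sigma_{j,i}(x)$. As $k_j\ge4$, we can find $i\ne c_j(x)$ with
$\partial(\lambda x_{j,i},\lambda q_i(z))<2\kappa$ and $\sigma_{j,i}(z)\ne\sigma_{j,i}(x)$.
Then $q_i(z)\ne*$. Either $q_i(z)\in V_0^{n_j}$, or $q_i(z)=z_{j,i}$ stores $\sigma_{j,i}(z)$.
In neither case does it lie in the piece of $x_{j,i}$, so $z\in W_i^2(x)$.

By \eqref{eq:cont} there are $j$-cutoffs $\psi_i$ equal to $1$ on $W_i^2(x)$ and to $0$ outside $W_i^3(x)$.
We have just seen that $h\prod_i(1-\psi_i)=0$. Hence
\[
h=\sum_{i\le k_j}h\,\psi_i\prod_{l<i}(1-\psi_l).
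\]
The $i$-th term vanishes outside $W_i^3(x)$ and has norm at most $4R_{j-1}R_j^{k_j}$. This proves \eqref{eq:split}.

\smallskip
\emph{Step 3: deceptive pairs are negligible.}
Following the averaging argument of \cite{oa}, we show that for each $i$
\begin{equation}\label{eq:kill}
\IE\,\|g(x)\|_{W_i^3(x)}\le R_j\big(\omega(1/n_j)+12/n_j\big).
\end{equation}
We condition on all entries of $x$ except $p=x_{j,i}$, which we may assume is not the star, and on the piece
$V_a^{n_j}$ containing $p$. Then $p$ is uniform in this piece and the map $q_i$ is fixed. Write $x(p)$ for the point $x$,
and $W^m(p)$ for $W_i^m(x(p))$. Replacing $p$ by $sp$ does not change the stored element, and moves $\ell(x_j)$ by at most
$1/(k_jn_j)$. Only $d_{j-1}$ and $d_j$ are affected, and $d(x(p),x(sp))\le1/n_j$.

For each $p$ let $f_p$ vanish outside $W^3(p)$, with $\|f_p\|\le1$. For $s\in S$ put
\[
Q(p,s)=\{z\in W^4(p)~;~s\notin E(p,q_i(z))\}.
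\]
By \eqref{eq:cont} and Lemma~\ref{lem:graphs}(c), there is a $j$-cutoff $\theta_{p,s}$ equal to $1$ on $Q(p,s)$ and to $0$ on
$Q(sp,s^{-1})$. Define
\[
F_{p,s}=\theta_{p,s}f_p-\theta_{sp,s^{-1}}f_{sp},\qquad r_{p,s}=f_p-F_{p,s}.
\]
Then $\|F_{p,s}\|\le2R_j$ and $F_{sp,s^{-1}}=-F_{p,s}$. The map $(p,s)\mapsto(sp,s^{-1})$ preserves the uniform measure, so
\[
\IE_{p,s}\langle g(x(p)),F_{p,s}\rangle
=\tfrac12\IE_{p,s}\langle g(x(p))-g(x(sp)),F_{p,s}\rangle\le R_j\,\omega(1/n_j).
\]
The function $r_{p,s}$ has norm at most $3R_j$ and vanishes on $Q(p,s)$. It also vanishes outside $W^4(p)$, because
$1/n_j\le\kappa$ gives $W^3(sp)\subset W^4(p)$. So for given $p$ and $z$, we have $r_{p,s}(z)\ne0$ for at most $|S|/n_j$ values of $s$.
Applying this at both points of a difference quotient, we get $\|\IE_sr_{p,s}\|\le6R_j/n_j$.
Thus $\langle g(x(p)),\IE_sr_{p,s}\rangle\le12R_j/n_j$. Adding the two estimates and taking the supremum over
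the families $(f_p)$ yields \eqref{eq:kill}.

\smallskip
\emph{Step 4: moving the star.}
Draw $(\xi_i,p_i)_{i\le k_j}$ as in the definition of $\pi_j$, and independently draw the coordinates of index
$l\ne j,j+1$ according to the $\pi_l$. For $i\le k_j$, complete the latter to a point $y^i\in K_\alpha$ by
\[
y^i_j=(p_1,\dots,p_{i-1},*,p_{i+1},\dots,p_{k_j}),\qquad y^i_{j+1}=\xi_i.
\]
Since $\xi_m$ is independent of $(p_i)_{i\ne m}$, the point $y^m$ with a uniformly chosen index $m$ has the same law as $x$.
We have $\sigma_{j,i}(y^m)=\ell(\xi_i)$ for all $i$ and $m$, and $c_j(y^i)=i$. Therefore
\[
U_{j,i}(y^m)=U_{j+1}(y^i).
\]
The labels of $y^m_j$ and $y^i_j$ are at distance at most $2/k_j$. So at the pair $(y^m,y^i)$ we have
$d_{j-1}\le1/k_j$, $d_j\le1/k_j$ and $d_{j+1}\le2/k_j$, and the other $d_l$ vanish. It follows that
\[
\|g(y^m)\|_{U_{j,i}(y^m)}\le\|g(y^i)\|_{U_{j+1}(y^i)}+\omega(4/k_j).
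\]
We average over $i$ and $m$ and take expectations, to find
\begin{equation}\label{eq:star}
\frac1{k_j}\sum_{i\le k_j}\IE\,\|g(x)\|_{U_{j,i}(x)}\le\beta_{j+1}+\omega(4/k_j).
\end{equation}

Now insert \eqref{eq:kill} and \eqref{eq:star} into \eqref{eq:split} and multiply by $P_j$.
Since $P_{j+1}=16R_{j-1}^2P_j$, the choice \eqref{eq:choice} gives
\[
P_j\beta_j\le P_{j+1}\beta_{j+1}+2^{1-j}\qquad(j_0\le j<J).
\]
Hence $P_{j_0}\beta_{j_0}\le P_J\beta_J+1$, in contradiction with \eqref{eq:ends}.
\end{proof}

\section{Failure of AP under uniform homeomorphisms}\label{sec4}

Operators given by AP have no common bound on their norms. On a compact set they can nevertheless be given a common modulus
of continuity, and this is all we need.

\begin{lem}\label{lem:ap}
For every modulus $\omega$ there is an admissible $\alpha$ such that $\fF(N,\rho)$ fails AP whenever
$K_\alpha\subset N\subset M$ and the identity from $(N,d)$ to $(N,\rho)$ is an $\omega$-homeomorphism.
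\end{lem}
\begin{proof}
Let $C$ be a compact subset of a Banach space with AP. The map $(a,b)\mapsto(a-b)/\|a-b\|^{1/2}$, extended by $0$ on the
diagonal, is continuous on $C\times C$ and so has compact range. Hence for each $\epsilon>0$ there is a finite rank operator $T$ with
\begin{equation}\label{eq:ap}
\|Ta-a\|\le\epsilon,\qquad\|Ta-Tb\|\le\|a-b\|+\|a-b\|^{1/2}\qquad(a,b\in C).
\end{equation}
By a small perturbation, $T$ can be chosen with range in any given dense linear subspace.

Take $\alpha$ from Proposition~\ref{prop:core} for the modulus $\omega+\sqrt\omega$. If $\fF(N,\rho)$ had AP, we could apply
\eqref{eq:ap} to $C=\delta(K_\alpha)$ and to the subspace $\spann\,\delta(N)$. The map $g=T\circ\delta$ would have finite
support and lie within $\epsilon$ of $\delta$. It would be $(\omega+\sqrt\omega)$-continuous, with a threshold independent
of $\epsilon$. Proposition~\ref{prop:core} excludes this for small $\epsilon$.
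\end{proof}

Here is our main result.

\begin{thm}\label{thm:main}
There is a closed bounded subset $M$ of $\ell_2$ such that $\fF(N)$ fails AP for every metric space $N$
which is uniformly homeomorphic to $M$.
\end{thm}
\begin{proof}
We embed $(M,\sqrt d)$ into $\ell_2$ by Lemma~\ref{lem:space}. A space $N$ as in the statement is isometric to $(M,\rho)$ for
a metric $\rho$ uniformly equivalent to $d$. The identity is then an $\omega$-homeomorphism for some modulus $\omega$.
Since $M$ contains every $K_\alpha$, Lemma~\ref{lem:ap} applies.
\end{proof}

For compact spaces we obtain the following form of (\cite{go}, Corollary~5).

\begin{thm}\label{thm:compact}
Let $X$ be an infinite-dimensional Banach space and let $\omega$ be a modulus. There is a set $K\subset X$, homeomorphic
to the Cantor set, such that $\fF(K)$ fails AP, and so does $\fF(N)$ for every metric space $N$ which is
$\omega$-homeomorphic to $K$.
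\end{thm}
\begin{proof}
We may assume that $\omega(t)\ge t$, so that the case $N=K$ is included. Let $\alpha$ be admissible.
On $K_\alpha$ the pseudometric $\sqrt{d_j}$ factors through a finite set, so it is induced by a map into a
finite-dimensional Euclidean space. By Dvoretzky's theorem and Mazur's selection of basic sequences, $X$ has subspaces $E_j$ of any
prescribed finite dimensions which are $2$-isomorphic to Euclidean spaces, and such that $\|z_j\|\le4\|\sum_lz_l\|$ for
every convergent series with $z_l\in E_l$. We can thus choose maps $\iota_j\colon K_\alpha\to E_j$, vanishing at a common point, with
\[
\sqrt{d_j(x,y)}\le\|\iota_j(x)-\iota_j(y)\|\le2\sqrt{d_j(x,y)}.
\]
Let $\iota=\sum_j\iota_j$. From $d_j\le2^{1-j}$ we get
\[
d\le\sup_j\sqrt{d_j}\cdot\sum_j2^{(1-j)/2},\qquad\sum_j\sqrt{d_j}\le d^{1/4}\sum_j2^{(1-j)/4}.
\]
Hence, with an absolute constant $A$,
\[
A^{-1}d(x,y)\le\|\iota(x)-\iota(y)\|\le A\,d(x,y)^{1/4}.
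\]
Following $\iota$ by an $\omega$-homeomorphism therefore gives an $\omega'$-homeomorphism, where
$\omega'(t)=\omega(At^{1/4})+A\omega(t)$ does not depend on $\alpha$. It remains to take $\alpha$ from
Lemma~\ref{lem:ap} for $\omega'$, and to put $K=\iota(K_\alpha)$.
\end{proof}

\begin{cor}
For a Banach space $X$, the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is infinite-dimensional.
\item[(ii)] $\fF(K)$ fails AP for some compact $K\subset X$.
\item[(iii)] There is a compact $K\subset X$ such that $\fF(N)$ fails AP for every metric space $N$ which is bi-H\"older equivalent to $K$.
\end{itemize}
\end{cor}
\begin{proof}
Every H\"older map is $\omega$-continuous for $\omega(t)=1/\log(2+1/t)$, so (i) implies (iii) by Theorem~\ref{thm:compact}.
Clearly (iii) implies (ii). Subsets of finite-dimensional spaces are doubling, and free spaces over doubling spaces have BAP
by \cite{lp}. So (ii) implies (i).
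\end{proof}

Proposition~\ref{prop:core} also has a consequence for the uniform classification of Banach spaces.

\begin{thm}\label{thm:banach}
There is a separable Banach space $X$ with the following property. If $Y$ is a Banach space, and if
$u\colon B_X\to Y$ and $v\colon Y\to X$ are uniformly continuous maps with $v(u(x))=x$ on the unit ball $B_X$,
then $Y$ fails AP. In particular, $Y$ fails AP if it is uniformly homeomorphic to $X$, or if $B_Y$ is uniformly homeomorphic to $B_X$.
\end{thm}
\begin{proof}
Let $X=\fF(M,d)$. The maps $u_1(x)=u(\delta(x)/2)$ on $M$ and $v_1=2v$ on $Y$ satisfy $v_1\circ u_1=\delta$.
Both are $\omega_0$-continuous, with a threshold $t_1$, for some modulus $\omega_0$ with $\omega_0(t)\ge t$. Put
\[
\omega_1=\omega_0+\sqrt{\omega_0},\qquad\omega=\omega_0\circ\omega_1+\omega_1,
\]
and choose $t_0\le t_1$ with $\omega_1(t_0)\le t_1$. Take $\alpha$ from Proposition~\ref{prop:core} for $\omega$.

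Assume that $Y$ has AP and let $0<\eta\le t_1/2$. By \eqref{eq:ap} there is an operator $T$ on $Y$, with range in a
finite-dimensional space $E$, such that on $K_\alpha$ the map $Tu_1$ is within $\eta$ of $u_1$ and is $\omega_1$-continuous with threshold $t_1$.
Let $B$ be a closed ball of $E$ containing $Tu_1(K_\alpha)$, and let $\chi$ be a smooth probability density on $E$ supported in $\eta B_E$.
On the compact set $B+\eta B_E$ we approximate $v_1$ uniformly by a Borel map $w$ with finitely many values, all in $\spann\,\delta(M)$.
If the approximation is close enough, the convolution $(w-v_1)*\chi$ is $1$-Lipschitz on $B$ and is bounded there by $\eta$.
Moreover $v_1*\chi$ is $\omega_0$-continuous with threshold $t_1$.

Consequently $g=(w*\chi)\circ Tu_1$ has finite support, is $\omega$-continuous with threshold $t_0$, and satisfies
$\|g(x)-\delta(x)\|\le\eta+\omega_0(2\eta)$ on $K_\alpha$. For small $\eta$ this contradicts Proposition~\ref{prop:core},
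applied with $N=M$ and $\rho=d$.

The last assertion follows; in the case of unit balls, one composes with the radial retraction of $Y$ onto $B_Y$.
\end{proof}

We next check that the modulus in Theorem~\ref{thm:compact} has to be fixed before the compact set.
For the Cantor set, compare \cite{ta}.

\begin{prop}\label{prop:opt}
For every compact metric space $(K,\rho)$ there is a concave modulus $\omega$ such that $\fF(K,\omega\circ\rho)$ has BAP.
\end{prop}
\begin{proof}
We choose numbers $r_m>0$ and $C_m\ge1$ inductively. Take $r_m$ with $r_m\sum_{l<m}C_l\le2^{-m}$.
Take a finite Lipschitz partition of unity $(\varphi_i)_i$ on $K$, with $\varphi_i$ supported in a ball of centre $x_i$ and radius $r_m$.
Then take $C_m$ with $\sum_i|\varphi_i(x)-\varphi_i(y)|\le C_m\rho(x,y)$, and put $g_m(x)=\sum_i\varphi_i(x)\delta(x_i)$. Define
\[
\omega(t)=\sum_{m\ge1}2^{-m}\min(1,C_mt)\qquad(t\ge0).
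\]
In $\fF(K,\omega\circ\rho)$ we have $\|g_m(x)-\delta(x)\|\le\omega(r_m)\le3\cdot2^{-m}$.
Let $t=\rho(x,y)$. If $t\ge r_m$, it follows that $\|g_m(x)-g_m(y)\|\le3\omega(t)$. If $t<r_m$, then
\begin{align*}
\|g_m(x)-g_m(y)\|&=\Big\|\sum_i(\varphi_i(x)-\varphi_i(y))(\delta(x_i)-\delta(x))\Big\|\\
&\le\min(2,C_mt)\,\omega(2r_m)\le12\,\omega(t).
\end{align*}
So the maps $g_m-g_m(0)$ extend to finite rank operators of norm at most $12$, which converge pointwise to the identity.
\end{proof}

A metric space and its completion have the same free space. Hence no totally bounded space can play the role of $M$ in
Theorem~\ref{thm:main}. Every separable metric space is homeomorphic to a totally bounded one, so the word
``uniformly'' cannot be deleted from that theorem either.

We close with three problems which our method leaves open.

\begin{que}
Do Theorems~\ref{thm:main} and~\ref{thm:compact} hold for the compact approximation property?
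The finite support of $g$ serves only to bound $\beta_J$ in \eqref{eq:ends}. For a compact operator we have no
estimate which compensates for the growth of $P_J$.
\end{que}

\begin{que}
Is there a separable Banach space $X$ such that $\fF(X,\rho)$ fails AP for every metric $\rho$ which is uniformly equivalent
to the norm distance?
\end{que}

\begin{que}
Free spaces over closed convex subsets of $\ell_2$ have MAP (\cite{go}, Example~3), so the set $K$ of
Theorem~\ref{thm:compact} cannot always be convex. If $X$ is not isomorphic to a Hilbert space, must it contain a compact
convex set whose free space fails AP?
\end{que}

\begin{thebibliography}{ANPP}

\bibitem[ANPP]{anpp} R. J. Aliaga, C. No\^us, C. Petitjean, A. Proch\'azka:
{\sl Compact reduction in Lipschitz-free spaces}.
Studia Math. \textbf{260} (2021), 341--359.

\bibitem[AGS]{ags} G. Arzhantseva, E. Guentner, J. \v{S}pakula:
{\sl Coarse non-amenability and coarse embeddings}.
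Geom. Funct. Anal. \textbf{22} (2012), 22--36.

\bibitem[Da]{da} A. Dalet:
{\sl Free spaces over countable compact metric spaces}.
Proc. Amer. Math. Soc. \textbf{143} (2015), 3537--3546.

\bibitem[En]{en} P. Enflo:
{\sl A counterexample to the approximation problem in Banach spaces}.
Acta Math. \textbf{130} (1973), 309--317.

\bibitem[GG]{gg} O. Gabber, Z. Galil:
{\sl Explicit constructions of linear-sized superconcentrators}.
J. Comput. System Sci. \textbf{22} (1981), 407--420.

\bibitem[GK]{gk} G. Godefroy, N. J. Kalton:
{\sl Lipschitz-free Banach spaces}.
Studia Math. \textbf{159} (2003), 121--141.

\bibitem[GO]{go} G. Godefroy, N. Ozawa:
{\sl Free Banach spaces and the approximation properties}.
Proc. Amer. Math. Soc. \textbf{142} (2014), 1681--1687.

\bibitem[HLP]{hlp} P. H\'ajek, G. Lancien, E. Perneck\'a:
{\sl Approximation and Schur properties for Lipschitz free spaces over compact metric spaces}.
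Bull. Belg. Math. Soc. Simon Stevin \textbf{23} (2016), 63--72.

\bibitem[Ju]{ju} M. Jung:
{\sl Approximation properties of Banach spaces and their Lipschitz-free spaces}.
Preprint, arXiv:2612.10642.

\bibitem[Ka1]{ka1} N. J. Kalton:
{\sl Spaces of Lipschitz and H\"older functions and their applications}.
Collect. Math. \textbf{55} (2004), 171--217.

\bibitem[Ka2]{ka2} N. J. Kalton:
{\sl The uniform structure of Banach spaces}.
Math. Ann. \textbf{354} (2012), 1247--1288.

\bibitem[LP]{lp} G. Lancien, E. Perneck\'a:
{\sl Approximation properties and Schauder decompositions in Lipschitz-free spaces}.
J. Funct. Anal. \textbf{264} (2013), 2323--2334.

\bibitem[Ma]{ma} G. A. Margulis:
{\sl Explicit constructions of expanders}.
Problemy Peredachi Informatsii \textbf{9} (1973), no.~4, 71--80.

\bibitem[OA]{oa} OpenAI:
{\sl A uniformly discrete counterexample to bounded approximation in Lipschitz-free spaces}.
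Preprint, September 26, 2026, \texttt{github.com/openai/math}.

\bibitem[Ta]{ta} F. Talimdjioski:
{\sl Lipschitz-free spaces over Cantor sets and approximation properties}.
arXiv:2305.07591.

\end{thebibliography}
\end{document}
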